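\documentclass[11pt,a4paper]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\di}{\mathrm{d}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\onabla}{\overline{\nabla}}

\title{\textbf{On the spectrum of bounded immersions,\\ via the heat equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bessa, Jorge and Mari proved that a bounded submanifold $\varphi\colon M^m\to N^n$ with small mean curvature has discrete spectrum if its limit set is null for a Hausdorff measure of dimension at most two. We give a short, self-contained proof of their theorem, in which an explicit sum of Gaussians replaces their elliptic barriers. The argument needs no distinction of cases on the dimension or on the size of the mean curvature, and it only requires the $m$-dimensional Hausdorff measure of the limit set to vanish. This sharp condition was conjectured by the same authors.
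\end{abstract}

\section{Introduction}

In the 1960s, E. Calabi \cite{calabi} asked whether a complete minimal hypersurface of Euclidean space has to be unbounded. After L. Jorge and F. Xavier \cite{jx} had found a non-flat, complete minimal surface in a slab, N. Nadirashvili \cite{nadirashvili} produced a complete minimal disk inside a ball of $\R^3$. One of the questions that S.T. Yau \cite{yau} then raised about such surfaces is whether their Laplacian has discrete spectrum.

The known answers, for an immersion $\varphi\colon M^m\to N^n$ with image in a bounded open set $D$, involve the \emph{limit set}
$$
\lim\varphi=\bigcap_{K\subseteq M \text{ compact}}\overline{\varphi(M\setminus K)},
$$
which consists of the limits of $\varphi$ along divergent sequences of $M$.

\begin{itemize}
\item[$(i)$] Bessa, Jorge and Montenegro \cite{bjmo} proved discreteness for complete minimal surfaces properly immersed in a ball of $\R^3$.
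\item[$(ii)$] Bessa, Jorge and Mari \cite{bjm} dropped properness. They consider an $m$-convex subset $D$ of a Cartan-Hadamard manifold and an immersion with small mean curvature, and prove discreteness if $\lim\varphi\cap D$ is null for a Hausdorff measure $\haus_\Psi$. According to the dimension and the mean curvature, the gauge $\Psi(t)$ is $t^2$, $t^2|\log t|$, or a power of $t$ with exponent between $1$ and $2$. Corollary \ref{cor_bjm} below gives the full statement.
\item[$(iii)$] In \cite{bjm2}, the same authors recast the proof for $N=\R^n$ as an eigenvalue estimate for the truncated Laplacian. They relaxed the bound on the mean curvature and the regularity of $\partial D$, and reached the gauges $t^2|\log t|$ for $m=2$ and $t^2$ for $m\ge3$.
\end{itemize}

The proofs in $(ii)$ and $(iii)$ rest on radial barriers obtained by integrating a singular ODE. Their differential inequality is checked by cases on the second derivative of the profile, and their supremum is estimated in three separate regimes. In this paper we show that all of this can be replaced by one computation with the Gaussian. The resulting theorem is also stronger. For minimal immersions it reads as follows.

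\begin{theorem}\label{teo_minimal}
Let $D$ be a bounded, $m$-convex open subset of a Cartan-Hadamard manifold, and let $\varphi\colon M^m\to D$ be a minimal immersion with $\haus^m(\lim\varphi\cap D)=0$. Then $-\Delta$ has discrete spectrum on $M$.
\end{theorem}

\begin{remark}
For $m=2$, this removes the logarithm from \cite[Theorem 1]{bjm}. For $m\ge3$, it is the conjecture at the end of \cite{bjm}, with $D$ bounded as in the theorems of that paper. The codimension is arbitrary, and $M$ may be incomplete.
\end{remark}

Theorem \ref{teo_minimal} is the case $H=0$ of Theorem \ref{teo_general}, which is stated in Section \ref{sec_main} and contains the main theorem of \cite{bjm}. There, when $\lim\varphi$ stays away from $\partial D$, the mean curvature only has to be bounded. This gives, for instance, the following statement on immersed solutions of Plateau's problem.

\begin{corollary}\label{cor_plateau}
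Let $M^m$ be the interior of a compact manifold with boundary $\overline M$. Let $\varphi\colon\overline M\to\R^n$ be continuous, and an immersion with bounded mean curvature on $M$. If $\haus^m(\varphi(\partial\overline M))=0$, then the induced metric on $M$ has discrete spectrum.
\end{corollary}

\begin{remark}
The general scheme of our proof is that of \cite{bjm}: cover the limit set by balls, sum one function per ball, add a defining function of $D$, and combine the ideas of Barta \cite{barta} and Persson \cite{persson}. The change is that these functions now depend on time, and the two facts we use for this are classical. The Gaussian is a supersolution of the heat equation on minimal submanifolds by Cheng, Li and Yau \cite{cly} and Markvorsen \cite{markvorsen}, and the square that absorbs the mean curvature is the one in Huisken's monotonicity formula \cite{huisken}. Testing a positive supersolution $w$ against $u^2/w$ goes back to Moser \cite{moser}, and was used to derive Hardy inequalities by Cabr\'e and Martel \cite{cabremartel}. For a different problem, on mean exit times in a hemisphere, an $m$-dimensional condition on the limit set was recently obtained by Bessa and Pessoa \cite{bessapessoa} with elliptic barriers.
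\end{remark}

Section \ref{sec_remarks} discusses sharpness and records two further consequences of the argument.

\section{Setting and preliminaries}

Let $\varphi\colon M^m\to N^n$ be an isometric immersion of a manifold without boundary. We write $H=\frac1m\mathrm{tr}(\nabla\di\varphi)$ for its mean curvature vector, $\|H\|=\sup_M|H|$, and $\onabla$ for the connection of $N$. For $f\in C^2(N)$ and an orthonormal frame $\{e_i\}$ of $M$, the chain rule gives
\begin{equation}\label{chain}
\Delta(f\circ\varphi)=\sum_{i=1}^m\onabla\di f(e_i,e_i)+m\langle H,\onabla f\rangle .
\end{equation}
If $N$ is Cartan-Hadamard and $x\in N$, then $f=\frac12\dist(x,\cdot)^2$ is smooth and, by the Hessian comparison theorem \cite[Theorem 2.3]{prs},
\begin{equation}\label{hessian}
\onabla\di f\ge\langle\,,\,\rangle,\qquad |\onabla f|^2=2f .
\end{equation}

We use $m$-convexity in its uniform form, as does the main theorem of \cite{bjm}.

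\begin{definition}
An open set $D\subset N$ is \emph{$m$-convex with data $(F,c)$}, where $F\in C^2(N)$ and $c>0$, if $F<0$ on $D$, $F=0$ on $\partial D$, and at each point of $D$ the $m$ smallest eigenvalues of $\onabla\di F$ have sum at least $c$.
\end{definition}

The trace of $\onabla\di F$ on any $m$-plane is then at least $c$. So, if $\varphi(M)\subseteq D$, formula \eqref{chain} yields
\begin{equation}\label{laplaF}
\Delta(F\circ\varphi)\ge\gamma:=c-m\|H\|\,\|\onabla F\|_{L^\infty(D)} .
\end{equation}

The limit set is closed, and directly from its definition
\begin{equation}\label{proper}
A\subseteq N\setminus\lim\varphi\ \text{ compact}\quad\Longrightarrow\quad\varphi^{-1}(A)\ \text{ compact}.
\end{equation}
We denote by $\haus_\Psi$ the Hausdorff measure with gauge $\Psi$, and by $\haus^m$ the one with gauge $t^m$. A compact set with $\haus^m(E)=0$ can be covered by finitely many open balls $B_{a_j}(x_j)$ with $\sum_ja_j^m$ as small as we wish.

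As in \cite{bjm}, $-\Delta$ stands for the Friedrichs extension of the Laplacian on $C_c^\infty(M)$. Its form domain is $H^1_0(M)$, and its spectrum is discrete when $\sigma_\ess(-\Delta)=\emptyset$, that is, when $\inf\sigma_\ess(-\Delta)=+\infty$. We need two standard facts. By Weyl's criterion \cite[Section 6.4]{teschl}, for each $\nu\in\sigma_\ess(-\Delta)$ there is an $L^2$-orthonormal sequence $\{u_k\}$ in the domain of $-\Delta$ with $\|\Delta u_k+\nu u_k\|_{L^2}\to0$. By Rellich's theorem, the restriction $H_0^1(M)\to L^2(K)$ is a compact operator for each compact $K\subseteq M$.

\section{The general theorem and its proof}\label{sec_main}

\begin{theorem}\label{teo_general}
Let $D$ be a bounded open subset of a Cartan-Hadamard manifold $N$, and let $\varphi\colon M^m\to D$ be an isometric immersion with $\|H\|<\infty$. If $\lim\varphi\cap\partial D\ne\emptyset$, assume also that $D$ is $m$-convex with data $(F,c)$ and that
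\begin{equation}\label{smallH}
m\|H\|\,\|\onabla F\|_{L^\infty(D)}<c .
\end{equation}
If $\haus^m(\lim\varphi\cap D)=0$, then $-\Delta$ has discrete spectrum on $M$.
\end{theorem}

Corollary \ref{cor_plateau} follows by taking for $D$ a ball that contains $\varphi(\overline M)$, since there $\lim\varphi=\varphi(\partial\overline M)$. The main theorem of Bessa, Jorge and Mari is also a special case.

\begin{corollary}[{\cite[Theorem 2]{bjm}}]\label{cor_bjm}
Let $N$ be a Cartan-Hadamard manifold with radial curvature at most $-B^2$, $B\ge0$. Let $D\subset N$ be open, bounded and $m$-convex with data $(F,c)$, and fix $R_0>\frac12\diam(D)$. Put $\mu=2R_0$ if $B=0$, and $\mu=B^{-1}\tanh(2BR_0)$ if $B>0$. Let $\varphi\colon M^m\to D$ be an isometric immersion such that
$$
\theta:=m-1-m\mu\|H\|>0,
$$
and such that \eqref{smallH} holds if $\lim\varphi\cap\partial D\neq\emptyset$. Define
$$
\Psi(t)=t^2\ \text{ if }\theta>1,\qquad \Psi(t)=t^2|\log t|\ \text{ if }\theta=1,\qquad \Psi(t)=t^{\theta+1}\ \text{ if }\theta<1 .
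$$
If $\haus_\Psi(\lim\varphi\cap D)=0$, then $-\Delta$ has discrete spectrum on $M$.
\end{corollary}

\begin{proof}
Since $\theta>0$, we have $\|H\|<\infty$ and $m\ge2$. Thus $t^m\le t^2\le\Psi(t)$ for $0<t\le1/e$, so $\haus^m(\lim\varphi\cap D)=0$ and Theorem \ref{teo_general} applies.
\end{proof}

The strategy for Theorem \ref{teo_general} is the following. If a positive supersolution of the heat equation drops by a large factor in unit time outside a compact set, then the essential spectrum is high (Lemma \ref{lem_barta}). A Gaussian of height one and width $a$ drops to $a^m$ in unit time, so a sum of Gaussians does this near any compact $\haus^m$-null set (Lemma \ref{lem_gauss}). Near $\partial D$, the function $F$ does the same.

\subsection*{Two lemmas}

Fix $\kappa\ge0$. By a \emph{supersolution} we mean a positive $C^2$ function $w(p,t)$, with $p\in M$ and $t$ in an interval, such that
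$$
\Delta w\le\partial_tw+\kappa w .
$$
Finite sums, positive multiples and time translates of supersolutions are supersolutions.

\begin{lemma}\label{lem_barta}
If $w$ is a supersolution on $M\times[0,T]$ and $K\subseteq M$ is compact, then
$$
\inf\sigma_\ess(-\Delta)\ \ge\ \inf_{M\setminus K}V,\qquad\text{where}\quad V=\frac1T\log\frac{w(\cdot,0)}{w(\cdot,T)}-\kappa .
$$
\end{lemma}

\begin{proof}
Let $u\in C^\infty_c(M)$. At each time, integrating by parts,
\begin{align*}
\int_M(-\partial_t\log w-\kappa)\,u^2&\le-\int_M\frac{\Delta w}{w}\,u^2\\
&=\int_M\Big(|\nabla u|^2-|\nabla u-u\nabla\log w|^2\Big)\le\int_M|\nabla u|^2 .
\end{align*}
Averaging over $[0,T]$ gives $\int_MVu^2\le\int_M|\nabla u|^2$.

Take a real number $\lambda<\inf_{M\setminus K}V$. Since $V$ is bounded on $K$, there is a constant $C$ such that
\begin{equation}\label{coercive}
\lambda\int_Mu^2\le\int_M|\nabla u|^2+C\int_Ku^2
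\end{equation}
for all $u\in C_c^\infty(M)$, and by density for all $u\in H_0^1(M)$. Let $\nu\in\sigma_\ess(-\Delta)$, and let $\{u_k\}$ be given by Weyl's criterion. Then $\int_M|\nabla u_k|^2\to\nu$ and $u_k\to0$ weakly in $L^2$, so $\int_Ku_k^2\to0$ by Rellich's theorem. Inserting $u_k$ in \eqref{coercive} we get $\lambda\le\nu$.
\end{proof}

From now on, $\kappa=m^2\|H\|^2/4$.

\begin{lemma}\label{lem_gauss}
Let $\varphi\colon M^m\to N$ be an isometric immersion into a Cartan-Hadamard manifold, with $\|H\|<\infty$, and let $E\subset N$ be compact with $\haus^m(E)=0$. For each $\delta>0$, there are an open set $U\supseteq E$ and a supersolution $v$ on $M\times[0,1]$ such that
$$
v(\cdot,0)\ge\delta^{-1}\ \text{ on }\varphi^{-1}(U),\qquad v(\cdot,1)\le\delta\ \text{ on }M .
$$
\end{lemma}

\begin{proof}
For $x\in N$, put $f=\frac12\dist(x,\cdot)^2$ and
$$
\Gamma_x(p,t)=t^{-m/2}\exp\Big(-\frac{f(\varphi(p))}{2t}\Big),\qquad t>0 .
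$$
Split $X=\onabla f$ along $\varphi$ into its tangent and normal parts $X^\top$ and $X^\perp$. By \eqref{chain} and \eqref{hessian},
$$
\frac{\partial_t\Gamma_x}{\Gamma_x}=\frac{|X|^2}{4t^2}-\frac m{2t},\qquad
\frac{\Delta\Gamma_x}{\Gamma_x}\le\frac{|X^\top|^2}{4t^2}-\frac{m+m\langle H,X^\perp\rangle}{2t}.
$$
Subtracting,
$$
\frac{\partial_t\Gamma_x-\Delta\Gamma_x}{\Gamma_x}\ge\left|\frac{X^\perp}{2t}+\frac{mH}2\right|^2-\frac{m^2|H|^2}4\ge-\kappa ,
$$
so $\Gamma_x$ is a supersolution.

Let $U\supseteq E$ be the union of a finite, non-empty family of balls $B_{a_j}(x_j)$ with $\sum_ja_j^m\le\delta^2/2$, and consider the supersolution
\begin{equation}\label{defW}
W(p,t)=\sum_ja_j^m\,\Gamma_{x_j}(p,t+a_j^2),\qquad t\ge0 .
\end{equation}
If $\varphi(p)\in B_{a_j}(x_j)$, then at $t=0$ the $j$-th term is at least $e^{-1/4}>1/2$. Since $\Gamma_x\le t^{-m/2}$, we obtain
\begin{equation}\label{boundsW}
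W(\cdot,0)\ge\frac12\ \text{ on }\varphi^{-1}(U),\qquad W(\cdot,t)\le t^{-m/2}\sum_ja_j^m\ \text{ on }M .
\end{equation}
Hence $v=2W/\delta$ has the required properties.
\end{proof}

\subsection*{Proof of Theorem \ref{teo_general}}

Fix $\delta\in(0,1)$. The set $\overline D$ is compact, and it contains $\lim\varphi$.

Suppose first that $\lim\varphi\cap\partial D=\emptyset$, and apply Lemma \ref{lem_gauss} to $E=\lim\varphi$. The set $K=\varphi^{-1}(\overline D\setminus U)$ is compact by \eqref{proper}. Lemma \ref{lem_barta}, with $w=v$ and $T=1$, gives $\inf\sigma_\ess(-\Delta)\ge\log\delta^{-2}-\kappa$, and we let $\delta\to0$.

Otherwise, the constant $\gamma$ in \eqref{laplaF} is positive by \eqref{smallH}. Let $D_\delta=\overline D\cap\{F\le-\delta\}$, a compact subset of $D$, and apply Lemma \ref{lem_gauss} to $E=\lim\varphi\cap D_\delta$. The set $K=\varphi^{-1}(D_\delta\setminus U)$ is compact by \eqref{proper}. On $M\times[0,1]$, the function $z=\gamma(1-t)-F\circ\varphi$ is positive and satisfies $\Delta z\le-\gamma=\partial_tz$. Therefore
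$$
w=v+\gamma(1-t)-F\circ\varphi
$$
is a supersolution. If $p\notin K$, then $\varphi(p)\in U$ or $F(\varphi(p))>-\delta$, and correspondingly
$$
\frac{w(p,0)}{w(p,1)}\ge\frac{\delta^{-1}}{1+\|F\|_{L^\infty(D)}}\qquad\text{or}\qquad\frac{w(p,0)}{w(p,1)}\ge\frac{\gamma}{2\delta}.
$$
Both bounds tend to $+\infty$ as $\delta\to0$, so Lemma \ref{lem_barta} gives $\inf\sigma_\ess(-\Delta)=+\infty$. \qed

\section{Remarks on the essential spectrum and open questions}\label{sec_remarks}

The condition $\haus^m(\lim\varphi\cap D)=0$ cannot be relaxed to smallness of this measure. This is shown by a flat version of the covering example in \cite{bjm}.

\begin{example}\label{ex_cover}
Let $m\ge2$ and $\eps>0$. Let $A\subset\R^m\subset\R^n$ be the product of a planar annulus of radii $\eps$ and $2\eps$ with the cube $(0,\eps)^{m-2}$, and let $\varphi\colon M\to A$ be the universal covering. This immersion is totally geodesic, and $\lim\varphi=\overline A$ has measure of order $\eps^m$. Take a bump function supported in a small ball of $A$ and lift it to each of the infinitely many sheets. The lifts have disjoint supports and the same Rayleigh quotient, so $\sigma_\ess(-\Delta)\ne\emptyset$ by the min-max principle.
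\end{example}

\begin{remark}
A small limit set still forces the essential spectrum to be high. Let $\varphi$ be a bounded isometric immersion into a Cartan-Hadamard manifold with $\|H\|<\infty$. Cover $\lim\varphi$ by finitely many balls $B_{a_j}(x_j)$, and put $S=\sum_ja_j^m$. Apply Lemma \ref{lem_barta} to the function \eqref{defW}, with $T=(2eS)^{2/m}$. By \eqref{boundsW}, $W(\cdot,0)\ge e\,W(\cdot,T)$ outside a compact set, whence
$$
\inf\sigma_\ess(-\Delta)\ge(2eS)^{-2/m}-\frac{m^2\|H\|^2}4 .
$$
Scaling Example \ref{ex_cover} shows that the exponent $-2/m$ is optimal.
\end{remark}

\begin{remark}
Theorem \ref{teo_general} holds in any Riemannian manifold $N$, provided that $\overline D$ is compact. Indeed, the curvature of $N$ enters only in Lemma \ref{lem_gauss}. By Nash's theorem \cite{nash}, there is an isometric embedding $\iota\colon N\to\R^q$. The mean curvature of $\iota\circ\varphi$ is bounded because $\overline D$ is compact, and $\haus^m(\iota(E))=0$ because $\iota$ is Lipschitz. It is then enough to apply Lemma \ref{lem_gauss} to $\iota\circ\varphi$ and $\iota(E)$, with the corresponding value of $\kappa$, and to pull $U$ back to $N$.
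\end{remark}

\subsection*{Open problems}

\begin{itemize}
\item[$(1)$] The conjecture of \cite{bjm} is restated in \cite{bjm2} for submanifolds of $\R^n$ with small mean curvature, in two cases. Theorem \ref{teo_general} proves the first, where $\haus^m(\lim\varphi)=0$. In the second, $\lim\varphi$ may meet $\partial D$ and the convexity of $\partial D$ is assumed only in the barrier sense. We have treated only domains with a $C^2$ function $F$ satisfying \eqref{smallH}. Can the term $\gamma(1-t)-F\circ\varphi$ be adapted to that weaker setting?
\item[$(2)$] It is asked in \cite{bjm} whether Nadirashvili's original construction can yield a surface with discrete spectrum. By Theorem \ref{teo_general}, it would suffice to choose its parameters so that the limit set has zero area. We do not know whether this is possible.
\end{itemize}

\end{document}
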